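\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cay}[2]{\mathrm{Cay}(#1,#2)}
\newcommand{\supp}[1]{\mathrm{supp}(#1)}
\newcommand{\TS}[3]{\mathrm{TS}(#1,#2,#3)}
\newcommand{\ball}[2]{\mathcal{B}(#1,#2)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Short proofs for dead ends on lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silva proved that if a non-trivial group $A$ has unbounded depth, then so does $A\wr B$ for some standard generating set, whatever the finitely generated group $B$. We give a short, self-contained proof that exhibits the dead ends explicitly. A parity count replaces both the Hamiltonian-connectedness of cubes of graphs and Warshall's Fuzz Lemma. We also give short proofs of Silva's results on abelian base groups and on free products of two finite groups.
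\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ with the word length $\|\cdot\|_S$ of a finite symmetric generating set $S$. An element $g\in G$ is a \textit{dead end of depth at least $n$}, where $n\ge1$, if no element within distance $n$ of $g$ is longer than $g$. The pair $(G,S)$ has \textit{unbounded depth} if such elements exist for all $n$, and \textit{uniformly bounded depth} if not.

A finite group has unbounded depth, since it has a longest element. The first infinite examples were the lamplighter groups over $\Z$ studied by Cleary and Taback \cite{CT}. Silva \cite{Silva} extended their work to wreath products $A\wr B$ over arbitrary finitely generated groups, equipped with \textit{standard} generating sets, that is, unions $S_A\cup S_B$ of generating sets of $A$ and $B$. The purpose of this article is to simplify the proofs of Silva's theorems.

\subsection{Main results}
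As in \cite{Silva}, we fix throughout a non-trivial group $A$ and a finite generating set $S_A$ such that $(A,S_A)$ has unbounded depth. The main theorem is the following.

\begin{thmx}[\;=\;Theorem \ref{thm: existence}]\label{thm: A}
Every finitely generated group $B$ has a finite generating set $S_B$ such that $(A\wr B,S_A\cup S_B)$ has unbounded depth.
\end{thmx}

When $B$ is abelian, any $S_B$ will do (Proposition \ref{prop: abelian}). For free products this is no longer so. Given a finite group $L$ generated by $S_L$, let $\tau_L(s)$ be the least length of a walk in $\cay{L}{S_L}$ that goes from the identity $e$ to $s$ and visits all of $L$. Silva's \textit{Hamiltonian difference} is
\[
\mathscr{H}(L,S_L)=\max_{s\neq e}\tau_L(s)-\tau_L(e),
\]
which we read as $-\infty$ when $L$ is trivial.

\begin{thmx}[\;=\;Theorem \ref{thm: free products}]\label{thm: B}
For finite groups $H$ and $K$ generated by $S_H$ and $S_K$, the depth of $(A\wr(H*K),S_A\cup S_H\cup S_K)$ is uniformly bounded exactly when $\mathscr{H}(H,S_H)+\mathscr{H}(K,S_K)\ge1$.
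\end{thmx}

All three statements are due to Silva. The proofs given here do not invoke any result of \cite{Silva} or of the other references.

\subsection{Background and ideas of the proofs}
The only earlier proof of Theorem \ref{thm: A} that we know is the one in \cite{Silva}. It takes $S_B=S\cup S^2\cup S^3$ and, following Cleary and Taback, puts one deep dead end of $A$ at every vertex of a large ball $F\subseteq B$. It then uses two outside results. The first is the theorem of Sekanina \cite{Sekanina} and Karaganis \cite{Karaganis} that the cube of a finite connected graph is Hamiltonian-connected. Through the notion of a quasi-Hamiltonian graph, this shows that the element just described is a dead end up to an additive error. The second is Warshall's Fuzz Lemma \cite{Warshall}, which yields a true dead end somewhere nearby.

We keep the generating set and the element, and dispense with both results. A closed walk through $F$ takes at least $|F|$ steps. So the element is already a dead end once we can visit all of $F$, and stop at any prescribed vertex of $F$, in $|F|$ steps. To do so, we build a walk in $\cay{B}{S}$ that spends two steps on each new vertex, and we keep every second step. The use of parity is adapted from the classical ``even--odd'' or ``prepostorder'' traversal of a tree, which goes back to Sekanina (see \cite[Section 7.2.1.6]{Knuth} and \cite[Section 1]{ALM}). Adding pauses to the walk lets us prescribe the endpoint without any case distinction.

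For abelian groups, the proof in \cite{Silva} rests on the classification of Hamiltonian paths in grids by Itai, Papadimitriou and Szwarcfiter \cite{IPS}, and on a lemma of Nash-Williams \cite{NW}. We translate the grid so that the identity is a \textit{corner}. It is then enough to remove one row or column at a time, an easy instance of the kind of reduction used in \cite{IPS}. Our construction of the grid is a version of the argument of Nash-Williams.

For Theorem \ref{thm: B} we retain Silva's decomposition into petals, but use it only once, to obtain an identity (Lemma \ref{lem: syllable}) from which both implications follow.

Section \ref{section: preliminaries} fixes notation and gives a criterion for dead ends. Theorem \ref{thm: A} is proved in Section \ref{section: existence}. Sections \ref{section: abelian} and \ref{section: free products} treat abelian groups and free products, and each depends only on Section \ref{section: preliminaries}.

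\section{Preliminaries}\label{section: preliminaries}

\subsection{Graphs and groups}
A \textit{walk} of length $\ell$ in a graph is a sequence of vertices $w_0,\ldots,w_\ell$ in which consecutive terms are adjacent or equal. Its $i$-th \textit{step} goes from $w_{i-1}$ to $w_i$, and is a \textit{pause} if $w_{i-1}=w_i$. A \textit{path} is a walk without repeated vertices.

Generating sets are finite and symmetric, and omit the identity $e$. In the Cayley graph $\cay{B}{S_B}$, we write $\ball{x}{n}$ for the closed ball of radius $n$ about $x$. For finite $F\subseteq B$, we write $\TS{e}{x}{F}$ for the least length of a walk from $e$ to $x$ that visits all of $F$. This quantity is non-decreasing in $F$.

\subsection{Wreath products}
The elements of $A\wr B=\bigoplus_B A\rtimes B$ are pairs $(f,x)$, consisting of a finitely supported \textit{lamps configuration} $f\colon B\to A$ and a \textit{position} $x\in B$. Right multiplication by $s\in S_B$ replaces $x$ with $xs$, and right multiplication by $s\in S_A$ replaces $f(x)$ with $f(x)s$.

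A word for $(f,x)$ therefore traces a walk from $e$ to $x$ through $\supp{f}$, and spends at least $\|f(z)\|_{S_A}$ letters of $S_A$ at each vertex $z$. Conversely, any such walk gives a word with exactly this many letters at each $z$. This proves the well-known formula \cite{Parry} for the word length with respect to $S_A\cup S_B$:
\begin{equation}\label{eq: length}
\|(f,x)\|=\sum_{z\in B}\|f(z)\|_{S_A}+\TS{e}{x}{\supp{f}}.
\end{equation}

\subsection{Dead ends}
For $a\in A$ and finite $F\subseteq B$, let $a_F$ be the configuration equal to $a$ on $F$ and trivial elsewhere.

\begin{lemma}\label{lem: criterion}
Let $a\in A$ be a dead end of depth at least $n$. Suppose that $F$ is finite, contains $\ball{x}{n}$, and satisfies $\TS{e}{y}{F}\le\TS{e}{x}{F}$ for all $y\in\ball{x}{n}$. Then $(a_F,x)$ is a dead end of depth at least $n$.
\end{lemma}
\begin{proof}
Since $A$ is non-trivial, $a\ne e$, and so $\supp{a_F}=F$. Let $(f,y)$ be within distance $n$ of $(a_F,x)$. Then $y\in\ball{x}{n}$ and $\supp{f}\subseteq F$, and $f(z)$ is within distance $n$ of $a$ for each $z\in F$. By \eqref{eq: length},
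\[
\|(f,y)\|\le |F|\,\|a\|_{S_A}+\TS{e}{y}{F}\le |F|\,\|a\|_{S_A}+\TS{e}{x}{F}=\|(a_F,x)\|.\qedhere
\]
\end{proof}

In particular, if $B$ is finite then every $S_B$ gives unbounded depth: take $F=B$, and let $x$ maximize $\TS{e}{x}{B}$.

\section{Lamplighters over arbitrary groups}\label{section: existence}

\begin{lemma}\label{lem: parity}
Let $u,v$ be vertices, possibly equal, of a finite connected graph. The vertices other than $u$ can be ordered as $x_1,\ldots,x_m$ so that consecutive terms of $u,x_1,\ldots,x_m,v$ are at distance at most $3$.
\end{lemma}
\begin{proof}
Walk along a path from $u$ to $v$, pausing once after each arrival at a vertex $z$. Label both the arriving step and the pause with $z$. As long as the walk misses a vertex, choose an unvisited vertex $z$ adjacent to a visited vertex $z'$. Replace one occurrence of $z'$ by $z',z,z'$, and label both new steps with $z$.

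Each insertion shifts the later steps by two places, which preserves their parity. Hence in the final walk $u=w_0,\ldots,w_{2m}=v$, every vertex other than $u$ labels exactly one odd-numbered step. Let $x_i$ be the label of step $2i-1$. Then $x_i\in\{w_{2i-2},w_{2i-1}\}$, and the bound on distances follows.
\end{proof}

\begin{example}
In the interval $\{-2,\ldots,3\}$ with $u=0$ and $v=1$, the walk $0,1,1$ can grow into $0,-1,-2,-1,0,1,2,3,2,1,1$. Its odd-numbered steps have labels $-1,-2,1,3,2$.
\end{example}

\begin{thm}\label{thm: existence}
Let $S$ be any finite generating set of $B$, and put $S_B=\{b\in B: 1\le\|b\|_S\le3\}$. Let $F=\ball{e}{n}$ in $\cay{B}{S_B}$. If $a\in A$ is a dead end of depth at least $n$, then so is $(a_F,e)$. In particular, $(A\wr B,S_A\cup S_B)$ has unbounded depth.
\end{thm}
\begin{proof}
We may assume that $B$ is non-trivial, so that $|F|\ge2$. A closed walk through $F$ must then step into each vertex of $F$, and has length at least $|F|$.

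The set $F$ is the ball of radius $3n$ in $\cay{B}{S}$, so it induces a connected subgraph of that graph. For $y\in F$, Lemma \ref{lem: parity} with $u=e$ and $v=y$ gives a walk of length $|F|$ in $\cay{B}{S_B}$ from $e$ to $y$ that visits all of $F$. Thus
\[
\TS{e}{y}{F}\le|F|\le\TS{e}{e}{F},
\]
and Lemma \ref{lem: criterion} applies with $x=e$.
\end{proof}

\section{Lamplighters over abelian groups}\label{section: abelian}

The \textit{$p\times q$ grid} is the subgraph of the square lattice induced by $\{1,\ldots,p\}\times\{1,\ldots,q\}$. The vertex $(i,j)$ lies in row $i$ and column $j$.

\begin{lemma}\label{lem: corner}
If $p,q\ge2$, then a corner of the $p\times q$ grid is joined to any other vertex $y$ by a walk of length at most $pq$ that visits the whole grid.
\end{lemma}
\begin{proof}
We use induction on $p+q$. Let the corner be $(1,1)$, and write $y=(i,j)$. If $p\ge3$, $i\ge2$ and $y\ne(2,q)$, run along the first row and step to $(2,q)$. This takes $q$ steps, and induction applies to the remaining $(p-1)\times q$ grid. If $q\ge3$, $j\ge2$ and $y\ne(p,2)$, do the same with the first column.

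If neither move is available then, up to transposing the grid, $p=2$ and $y$ is $(2,1)$ or $(2,2)$. Going out along the first row and back along the second reaches $(2,1)$ in $2q-1$ steps, and at most one more step is needed.
\end{proof}

\begin{lemma}\label{lem: grid}
Let $B$ be abelian, $t\in S_B$, and $X\subseteq B$ finite. Then $X$ lies in a subgraph of $\cay{B}{S_B}$ that is a grid, whose rows are paths $(x_it^j)_{j\in J}$ in distinct cosets of $\langle t\rangle$, for some finite interval $J\subseteq\Z$.
\end{lemma}
\begin{proof}
We use induction on $|S_B|$. The group $B/\langle t\rangle$ is generated by the non-trivial images of the elements of $S_B$, and there are fewer than $|S_B|$ of these. So the image of $X$ lies in a grid (a single vertex if the quotient is trivial). Running through its rows in alternating directions gives a path containing the image of $X$. Lift it to a path $x_1,\ldots,x_p$ in $\cay{B}{S_B}$.

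If $t$ has finite order $k$, take $J=\{1,\ldots,k\}$. Otherwise take $J=\{-N,\ldots,N\}$ with $N$ large. The vertices $x_it^j$ are distinct and include $X$, and they form a grid because $B$ is abelian.
\end{proof}

\begin{proposition}\label{prop: abelian}
If $B$ is abelian, then $(A\wr B,S_A\cup S_B)$ has unbounded depth for every finite generating set $S_B$.
\end{proposition}
\begin{proof}
We may assume that $B$ is infinite. Given $n\ge1$, we find $F$ and $x$ as in Lemma \ref{lem: criterion}. If $(B,S_B)\cong(\Z,\{\pm1\})$, take $F=\{-n,\ldots,n\}$ and $x=0$, as in \cite{CT}. A closed walk through $F$ takes at least $4n$ steps, while $4n-|y|$ steps suffice to end at $y\in F$.

Otherwise some $t\in S_B$ of infinite order does not generate $B$. Apply Lemma \ref{lem: grid} to $t$ and $X=\ball{e}{2n}$. The grid has at least two rows, since $X\not\subseteq\langle t\rangle$. After enlarging $J$, it also has at least two columns and a corner outside $X$. Translate this corner to $e$. We obtain a grid $F$ with corner $e$ such that $F\setminus\{e\}$ contains a ball $\ball{c}{2n}$.

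Visiting $F$ takes at least $|F|-1$ steps. So by Lemma \ref{lem: corner}, $\TS{e}{y}{F}\in\{|F|-1,|F|\}$ for all $y\in\ball{c}{2n}$. If the value $|F|$ is attained at a point of $\ball{c}{n}$, let $x$ be that point. If not, let $x=c$.
\end{proof}

\section{Lamplighters over free products}\label{section: free products}

In this section $H$ and $K$ are finite, $B=H*K$ and $S_B=S_H\cup S_K$. Every element of $B$ has a unique normal form $s_1\cdots s_k$, whose \textit{syllables} $s_i$ come alternately from $H\setminus\{e\}$ and $K\setminus\{e\}$. For $L\in\{H,K\}$ and $s\in L$, put $\delta(s)=\tau_L(s)-\tau_L(e)$.

\begin{lemma}\label{lem: syllable}
Let $L\in\{H,K\}$, and suppose that the normal form of $x\in B$ does not end with a syllable in $L$. For every finite set $F\supseteq xL$ and every $s\in L$,
\[
\TS{e}{xs}{F}=\TS{e}{x}{F}+\delta(s).
\]
\end{lemma}
\begin{proof}
Deleting the edges within $xL$ splits $\cay{B}{S_B}$ into components $P_z$, one for each $z\in xL$, with $P_z\cap xL=\{z\}$ and $e\in P_x$. These are the petals of \cite{Silva}.

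Take a shortest walk from $e$ to $xs$ through $F$. It can enter or leave $P_z$ only at $z$. Hence its steps along the deleted edges form a walk from $x$ to $xs$ through all of $xL$, of length at least $\tau_L(s)$. Its other steps form a walk from $e$ to $x$ in $P_x$ and a closed walk at $z$ in every other $P_z$. These pieces can be attached to any walk in $xL$ that starts at $x$ and visits all of $xL$. Therefore
\[
\TS{e}{xs'}{F}\le\TS{e}{xs}{F}-\tau_L(s)+\tau_L(s')\quad\text{for all }s,s'\in L.
\]
Exchanging $s$ and $s'$ shows that equality holds. Now take $s'=e$.
\end{proof}

\begin{thm}\label{thm: free products}
Let $\alpha=\mathscr{H}(H,S_H)$ and $\beta=\mathscr{H}(K,S_K)$. Then $(A\wr B,S_A\cup S_B)$ has uniformly bounded depth if and only if $\alpha+\beta\ge1$.
\end{thm}
\begin{proof}
If a factor is trivial, then $\alpha+\beta=-\infty$ and $B$ is finite, so the depth is unbounded. Otherwise choose $v\in H\setminus\{e\}$ and $w\in K\setminus\{e\}$ with $\delta(v)=\alpha$ and $\delta(w)=\beta$.

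Suppose that $\alpha+\beta\ge1$, and let $(f,x)\in A\wr B$. By symmetry we may assume that the normal form of $x$ does not end in $H$. The set $xH\cup xvK$ lies within distance $r=|H|+|K|$ of $x$. If $f$ is trivial at one of its points, go there, apply a generator of $A$, and return to $x$. By \eqref{eq: length}, this increases the word length. If instead $xH\cup xvK\subseteq\supp{f}$, two applications of Lemma \ref{lem: syllable} give
\[
\|(f,xvw)\|=\|(f,x)\|+\alpha+\beta>\|(f,x)\|.
\]
Either way there is a longer element within distance $2r+1$.

Suppose now that $\alpha+\beta\le0$, and assume by symmetry that $\alpha\ge\beta$. For $y=s_1\cdots s_k$ in normal form, put $\Phi(y)=\sum_i\delta(s_i)$. Two consecutive syllables contribute at most $\alpha+\beta\le0$, and a single one contributes at most $\alpha$. Thus $\Phi\le\max\{0,\alpha\}$, and $\Phi$ attains this bound at some $x\in\{e,v\}$.

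Given $n$, choose a finite set $F\supseteq\ball{x}{n}$ that contains $zH\cup zK$ for every prefix $z$, including the empty one, of the normal form of every $y\in\ball{x}{n}$. For such $y$, applying Lemma \ref{lem: syllable} to each syllable gives
\[
\TS{e}{y}{F}=\TS{e}{e}{F}+\Phi(y)\le\TS{e}{e}{F}+\Phi(x)=\TS{e}{x}{F}.
\]
Lemma \ref{lem: criterion} now provides a dead end of depth at least $n$.
\end{proof}

\end{document}
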